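\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\Cov}{{\rm Cov}}
\begin{document}

\title{Predicting the Effective Temperature of a Glass from Equilibrium Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnan {\it et al.} [Phys. Rev. Lett. \textbf{104}, 125902 (2010)] predicted the effective temperature of a glass from a single quench. Their law $\Teff\propto\rho^\gamma$ requires a strongly correlating liquid and assumes that $\Teff$ is independent of the bath temperature. Within the mean-field theory of aging we derive a prediction that needs neither condition, and no quench. At the dynamic glass line, the density and temperature exponents of $\Teff$ are ratios of equilibrium covariances. The earlier law is recovered when the vibrational entropy of a basin is uncorrelated with its plateau height. In infinite dimensions the exponents follow from the pair potential alone; for steep inverse power laws the density exponent tends to $4.90$ however large $\gamma$ is. Without any mean-field assumption, we also prove that strong correlations do not suffice for the earlier law in three-dimensional Monte Carlo dynamics.
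\end{abstract}

\maketitle

A liquid that is cooled or compressed faster than it can relax becomes an aging glass. Its slow degrees of freedom then respond as if they had their own \emph{effective temperature} $\Teff$ \cite{CK,CKP}. Di Leonardo {\it et al.} found that $\Teff$ of a Lennard-Jones glass is set by the final density $\rho$ \cite{RDL}. Gnan {\it et al.} \cite{Gnan} attributed this to the hidden scale invariance of \emph{strongly correlating liquids}, whose virial and potential-energy fluctuations obey $\Delta W\cong\gamma\Delta U$. They concluded that for all such liquids
\begin{equation}\label{old}
\rho^\gamma/\Teff={\rm Const.},
\end{equation}
with $\gamma$ and the constant taken from one quench. Isomorph theory has since been extended beyond power laws \cite{hrho} and to general non-equilibrium states \cite{Dyre}, always for the same class of liquids. A second approach obtains $\Teff$ from the slope of the configurational entropy \cite{FV,ST}, but needs the depth of the basins reached in the quench. In this Letter we express the dependence of $\Teff$ on both state variables through equilibrium fluctuations, without assuming strong correlations. The result identifies the condition under which Eq.~(\ref{old}) holds, and shows that perfectly correlating liquids can violate it.

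Let $C(t,t')=\langle A(t)B(t')\rangle$, and let $\chi(t,t')$ be the response of $A$ to a field conjugate to $B$ switched on at $t'$. With $k_B=1$ and $\beta=1/T$, the violation factor $X$ and the effective temperature are defined by
\begin{equation}
T\,\partial_{t'}\chi=-X\,\partial_{t'}C,\qquad \Teff=T/X .
\end{equation}
Predicting $\Teff$ throughout the phase diagram requires two exponents,
\begin{equation}
\Gamma=\left(\frac{\partial\ln\Teff}{\partial\ln\rho}\right)_T,\qquad
\nu=\left(\frac{\partial\ln X}{\partial\ln T}\right)_\rho .
\end{equation}
Scale invariance makes $X$ a function of $\rho^\gamma/T$. It therefore gives $\Gamma=\gamma\nu$ and leaves $\nu$ undetermined. Equation~(\ref{old}) needs the further input $\nu=1$, which Ref.~\onlinecite{Gnan} took from simulations of Lennard-Jones-type systems \cite{Parisi,BK}.

To calculate $\nu$ we use the standard mean-field description of aging \cite{CK,Monasson,Rizzo,ABC}. Below the dynamic glass line $T_d(\rho)$, configuration space splits into basins $\alpha$. Each has a mean energy $U_\alpha$, a mean virial $W_\alpha$, a vibrational entropy $S_\alpha$, and a free energy $F_\alpha=U_\alpha-TS_\alpha$. We assume the following.

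(\textit{i}) After a jump from the warm liquid, the aging regime has a single violation factor $X$. It equals the value of $m$ at which the ensemble of basins with weights proportional to $e^{-m\beta F_\alpha}$ becomes marginally stable.

(\textit{ii}) The glass line is a generic discontinuous transition, in the sense made precise in the Auxiliary Material.

No restriction is placed on the dimension or on the form of the interactions. Let $Q_\alpha$ be the mean overlap of two configurations drawn independently from basin $\alpha$. This is the plateau height of the overlap correlation function in a run started in $\alpha$. Our main result is that on the glass line
\begin{equation}\label{main}
\Gamma=\frac{\Cov(Q,W)}{\Cov(Q,F)},\qquad
\nu=\frac{\Cov(Q,U)}{\Cov(Q,F)} .
\end{equation}
The covariances are taken over the basins of the \emph{equilibrium} liquid, in the limit $T\uparrow T_d$. Corrections to this limit are of order $(T_d-T)^{1/2}$. Since $X=1$ on the line, data at one of its points $(\rho_0,T_0)$ predict the effective temperature of all nearby glasses:
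\begin{equation}\label{law}
\frac{\Teff}{T_0}\cong\left(\frac{\rho}{\rho_0}\right)^{\Gamma}\left(\frac{T}{T_0}\right)^{1-\nu}.
\end{equation}
This is exact to first order in $\ln(\rho/\rho_0)$ and $\ln(T/T_0)$.

The reasoning behind Eq.~(\ref{main}) is as follows. A small jump into the glass would by itself push the typical basin away from marginal stability. Lowering $m$ shifts the weight to shallower basins, and the two effects must cancel. Near the line, both are measured by the diverging response of the plateau height. That divergence comes entirely from the reweighting of basins, while the response inside a basin stays finite. Each response is therefore a covariance. The derivation builds on the replica spectrum at the dynamic transition found by Franz {\it et al.} \cite{FPRR} and on Rizzo's analysis of the marginal solution near $T_d$ \cite{Rizzo}. Relating derivatives of a correlation function to covariances with the energy is an idea of Berthier {\it et al.} \cite{chiT}. What is added here is the expression of $\Teff$ through such covariances.

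Equation~(\ref{main}) separates the two ingredients of Eq.~(\ref{old}). The ratio $\Gamma/\nu=\Cov(Q,W)/\Cov(Q,U)$ is the slope $d\ln T_d/d\ln\rho$ of the glass line. This is the quantity that strong correlations set equal to $\gamma$. The dependence on the bath temperature is governed by a different covariance,
\begin{equation}\label{crit}
\left(\frac{\partial\ln\Teff}{\partial\ln T}\right)_\rho=1-\nu=-\frac{T\,\Cov(Q,S)}{\Cov(Q,F)} .
\end{equation}
To first order, then, $\Teff$ depends only on density if and only if this ratio vanishes, whatever the correlation between $W$ and $U$. Basins that all have the same shape, a case noted by Sciortino and Tartaglia \cite{ST}, are a special instance. For an inverse power law, $\nu$ is the same everywhere on the line. Thus at all densities, and to first order in $\ln X$, Eq.~(\ref{old}) is replaced by
\begin{equation}\label{new}
\Teff\propto\rho^{\gamma\nu}\,T^{1-\nu}.
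\end{equation}
Deeper in the glass, formulas similar to Eq.~(\ref{main}) hold wherever (\textit{i}) does. They involve the fluctuations of the glass itself and contain one more term, see Eq.~(\ref{deep}).

The exponents can be evaluated explicitly in the limit of infinite dimension $d$, where mean-field theory is exact \cite{PUZ}. Write the pair potential as $\bar v(y)$, where $y=d(r/\sigma-1)$ and $\sigma$ is the particle diameter. Smooth its Boltzmann factor over the cage,
\begin{equation}
\psi(y)=\int\frac{d\xi\,e^{-\xi^2/2\Delta}}{\sqrt{2\pi\Delta}}\;e^{-\beta\bar v(y+\Delta/2+\xi)},
\end{equation}
where $\Delta$ is the scaled plateau mean-square displacement on the glass line. For an arbitrary pair potential we find
\begin{equation}\label{dinf}
\frac1\Gamma=1+\frac{\int dy\,e^y\,(\psi'^2/\psi)\ln\psi}{\int dy\,e^y\,\psi'^2/\psi},
\end{equation}
and $\nu$ is $\Gamma$ divided by the slope of the glass line. For hard spheres this gives $\Gamma=4.90$ and $\nu=0$. For the inverse power law $r^{-\gamma d}$ at large $\gamma$,
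\begin{equation}\label{ipl}
\frac1\Gamma=0.204+\frac{1.33}{\gamma^2}+O(\gamma^{-3}),\qquad \nu=\frac\Gamma\gamma .
\end{equation}
These liquids are perfectly correlating, yet their density exponent saturates while $\gamma$ grows without bound.

Truncating Eq.~(\ref{ipl}) gives the estimates $\nu\approx0.9$ for $\gamma=4$, $\nu\approx0.8$ for $\gamma=5$, and $\nu\approx0.5$ for $\gamma=10$. This suggests why Eq.~(\ref{old}) has worked in simulations: $r^{-12}$ cores happen to lie in the range of steepness where $\nu$ is close to one. Soft particles give a different departure. If $0\le\bar v\le\epsilon$, then $-\beta\epsilon\le\ln\psi\le0$, so $1\le\Gamma\le1/(1-\beta\epsilon)$ for $T>\epsilon$. In the high-temperature limit of the glass line one finds $\Gamma=1$ and $\nu=2$ for every such potential.

The decay of $\nu$ with steepness does not depend on mean-field theory. It reflects the approach of steep potentials to hard spheres \cite{Haxton}, and it can be proved for the dynamics used in Ref.~\onlinecite{Gnan}. Take $N$ particles in a three-dimensional periodic box of volume $V$, with pair potentials $\epsilon_{ij}r^{-3\gamma}$, where $\epsilon_{ij}>0$ and $\gamma\ge1$. Let them perform Metropolis moves of size $\delta$, starting from any distribution that does not depend on the final $T$. Normalize the observables so that $|A|,|B|\le1$, which does not affect $X$. For times $t'<t''\le t$, counted in moves, put $\Delta\chi=\chi(t,t')-\chi(t,t'')$ and measure $X$ as the chord slope $T\Delta\chi/[C(t,t'')-C(t,t')]$. Whenever $0<X\le1$,
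\begin{equation}\label{thm}
|\nu\,T\Delta\chi|\le12\,t^2\left[\frac1{3\gamma}+\frac{NV}{\delta^3}\,\frac{\ln(9N\gamma^2)}{\gamma}\right].
\end{equation}
At fixed size, age, and reduced step length, the right side vanishes as $\gamma\to\infty$, uniformly in $\rho$ and $T$. For steep potentials, $\nu=1$ is therefore possible only where the aging response $T\Delta\chi$ is vanishingly small. It may hold as $T\to0$, but not where $X$ and the decay of $C$ are of order one. The constant in Eq.~(\ref{thm}) is large, so the bound is informative only about this limit.

The other results are conditional on (\textit{i}) and (\textit{ii}). Assumption (\textit{i}) is not proved for particle systems. It fails when the glass remembers its initial state \cite{Folena} or has several effective temperatures \cite{Rizzo,Lang}. In particular, it does not cover the path dependence reported in Ref.~\onlinecite{Gnan} for the Lennard-Jones Gaussian liquid. In three dimensions the glass line is a crossover, so Eq.~(\ref{main}) is a mean-field prediction there. It has not been tested by simulation.

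In conclusion, within the mean-field theory of aging, three equilibrium covariances determine the effective temperature of every glass near a given point of the glass line, whether or not the liquid is strongly correlating. Hidden scale invariance fixes one ratio of these covariances. The other is set by the vibrational entropy, and it decides whether $\Teff$ depends on density alone. A direct test is to quench inverse-power-law liquids of increasing steepness, for which $\nu$ should fall as $1/\gamma$.

\section{Auxiliary Material}

\subsection{Derivation of the Fluctuation Formulas}

We work in reduced coordinates $\rho^{1/d}\mathbf r_i$. The overlap is a fixed, symmetric, intensive function of two reduced configurations. Let $\theta$ stand for $\ln\rho$ or $\ln\beta$, and put $Y_\alpha=\partial(\beta F_\alpha)/\partial\theta$. Then $Y_\alpha=\beta W_\alpha$ in the first case and $Y_\alpha=\beta U_\alpha$ in the second. For any basin property $O_\alpha$, differentiating the weights $e^{-m\beta F_\alpha}$ gives
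\begin{align}
\partial_m\langle O\rangle&=-\beta\,\Cov(O,F),\label{dm}\\
\partial_\theta\langle O\rangle&=-m\,\Cov(O,Y)+\langle\partial_\theta O_\alpha\rangle .\label{dth}
\end{align}
The value $m=1$ is the equilibrium ensemble.

These weights are realized by $m$ replicas confined to the same basin \cite{Monasson}. Give replica $a$ its own parameter $\theta_a$, and write the weight of the overlaps $q_{ab}$ as $e^{N\mathcal S}$. The action $\mathcal S$ is invariant under permutations of the replicas. The saddle-point equations are $G_{ab}\equiv\partial\mathcal S/\partial q_{ab}=0$. For equal $\theta_a$ and $q_{ab}=q$ they reduce to one equation $G(q,m,\theta)=0$, whose solution is $q=\langle Q\rangle$.

The Hessian $\partial G_{ab}/\partial q_{cd}$ has entries $M_1$, $M_2$, or $M_3$ when the pairs share two, one, or no indices. Its longitudinal, anomalous, and replicon eigenvalues are \cite{AT}
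\begin{align}
\Lambda_L&=M_1+2(m-2)M_2+\tfrac12(m-2)(m-3)M_3,\nonumber\\
\Lambda_A&=M_1+(m-4)M_2-(m-3)M_3,\\
\Lambda_R&=M_1-2M_2+M_3 .\nonumber
\end{align}
Here $\Lambda_L=\partial_qG$, and marginal stability means $\Lambda_R=0$. At $m=1$ one has $\Lambda_L=\Lambda_R$ for all $q$ and $\theta$, whereas $\Lambda_A=\Lambda_R-M_2+M_3$ \cite{FPRR}.

The glass line is defined by $m=1$ and $G=\Lambda_L=0$. Assumption (\textit{ii}) states that $G$ and its derivatives continue smoothly to real $m$, and that on the line
\begin{equation}
\partial_q^2G\ne0,\qquad\partial_mG\ne0,\qquad\Lambda_A\ne0 .
\end{equation}

\emph{The marginal solution.} By (\textit{i}), $X$ is the value of $m$ that solves $G=\Lambda_R=0$. On the glass line, $\partial_qG=0$ and $\partial_q\Lambda_R=\partial_q^2G$. The Jacobian of $(G,\Lambda_R)$ with respect to $(q,m)$ thus has determinant $-\partial_mG\,\partial_q^2G\ne0$, and the solution is smooth in $\theta$. Differentiating $G=0$ along it, and using $\partial_qG=0$ again, gives
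\begin{equation}\label{slope}
\frac{\partial X}{\partial\theta}=-\frac{\partial_\theta G}{\partial_mG}.
\end{equation}

\emph{The equilibrium responses.} Now take $m=1$ and $T$ slightly below $T_d$. Since $\partial_q^2G\neq0$, both $\Lambda_L$ and the shift of $q$ from its value on the line are $O((T_d-T)^{1/2})$. Differentiating $G=0$ gives
\begin{equation}\label{resp}
\partial_mq=-\partial_mG/\Lambda_L,\qquad\partial_\theta q=-\partial_\theta G/\Lambda_L .
\end{equation}

\emph{The response inside a basin.} Let $D_1=\partial q_{12}/\partial\theta_1$ and $D_3=\partial q_{12}/\partial\theta_3$. The parameter $\theta_3$ affects $q_{12}$ only through the basin weights, so $D_3=-\Cov(Q,Y)$. The parameter $\theta_1$ changes the weights in the same way and also acts inside the basin. Since $Q_\alpha$ involves two replicas,
\begin{equation}
\langle\partial_\theta Q_\alpha\rangle=2(D_1-D_3).
\end{equation}
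Choose a perturbation with $\sum_a\delta\theta_a=0$. By symmetry it produces
\[
\delta q_{ab}=(D_1-D_3)(\delta\theta_a+\delta\theta_b),
\]
which is an eigenvector of the Hessian with eigenvalue $\Lambda_A$. The linearized saddle-point equations become
\begin{equation}
\Lambda_A(D_1-D_3)=\frac{\partial G_{12}}{\partial\theta_3}-\frac{\partial G_{12}}{\partial\theta_1}.
\end{equation}
Continued to $m=1$, the right side is finite and $\Lambda_A\ne0$. Hence $\langle\partial_\theta Q_\alpha\rangle$ stays bounded as $T\uparrow T_d$.

Inserting this bound and Eq.~(\ref{resp}) into Eqs.~(\ref{dm}) and (\ref{dth}), we get
\[
\beta\,\Cov(Q,F)=\frac{\partial_mG}{\Lambda_L},\quad
\Cov(Q,Y)=\frac{\partial_\theta G}{\Lambda_L}+O(1).
\]
Comparison with Eq.~(\ref{slope}) yields
\begin{equation}
\frac{\Cov(Q,Y)}{\beta\,\Cov(Q,F)}=-\frac{\partial X}{\partial\theta}+O\big((T_d-T)^{1/2}\big).
\end{equation}
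Since $X=1$ on the line, $-\partial X/\partial\theta$ equals $\Gamma$ for $\theta=\ln\rho$ and $\nu$ for $\theta=\ln\beta$. This is Eq.~(\ref{main}). Equation~(\ref{crit}) follows from $F=U-TS$.

\subsection{Exponents Deeper in the Glass}

For $m<1$ the plateau height no longer responds singularly at marginality. We use instead the spin-glass susceptibility of a basin,
\[
K_\alpha=N\langle q_{12}^2-2q_{12}q_{13}+q_{12}q_{34}\rangle_\alpha .
\]
Gaussian fluctuations about the saddle point give $\langle K\rangle=-1/\Lambda_R$. Suppose that $\Lambda_L\ne0$, so that $\Lambda_R$ is a smooth function of $(m,\theta)$, and that its zero in $m$ is simple. The slope of the curve $\Lambda_R=0$ is then the limit of $-\partial_\theta\langle K\rangle/\partial_m\langle K\rangle$ as $m\downarrow X$. Equations~(\ref{dm}) and (\ref{dth}) give, in this limit,
\begin{equation}\label{deep}
\begin{split}
\Gamma&=\frac{\Cov(K,W)-\Teff\langle\partial K_\alpha/\partial\ln\rho\rangle}{\Cov(K,F)},\\
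\nu&=\frac{\Cov(K,U)+\Teff\langle\partial K_\alpha/\partial\ln T\rangle}{\Cov(K,F)} .
\end{split}
\end{equation}
The averages now refer to the ensemble with weights $e^{-m\beta F_\alpha}$.

\subsection{Check Against a Dynamical Solution}

In the pure spherical $p$-spin model, $Q$, $U$, and $F$ are functions of a single basin label, the zero-temperature energy $e$. One has $\partial_eF=Q^{p/2}$, and $(1-Q)Q^{p/2-1}/T$ is constant at fixed $e$ \cite{KPV}. With $U=F-T\partial_TF$, Eq.~(\ref{main}) gives
\[
\nu=\frac{\partial_eU}{\partial_eF}=1-\frac p2\frac{\partial\ln Q}{\partial\ln T}=\frac{2(p-1)}{p-2},
\]
where we used $Q=(p-2)/(p-1)$ at $T_d$. The aging solution of Ref.~\onlinecite{CK} is $X=(p-2)(1-q)/q$, with $(1-q)q^{p/2-1}\propto T$. Its logarithmic derivative at $T_d$ has the same value.

\subsection{Infinite Dimensions}

Let $\varphi$ be the packing fraction, $\widehat\varphi=2^d\varphi/d$, and $f=\ln\psi$. The cage equation and the marginality condition are $\widehat\varphi I_1=1$ and $\widehat\varphi I_2=1$ \cite{KPUZ,BU,PUZ}, where
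\begin{equation}\label{I12}
I_1=\frac{m\Delta}2\!\int\!dy\,e^y\psi^mf'^2,\quad
I_2=\frac{\Delta^2}2\!\int\!dy\,e^y\psi^mf''^2 .
\end{equation}
At $m=1$, the identity $\partial_\Delta\psi=(\psi''+\psi')/2$ and integration by parts give $\Delta\,\partial_\Delta I_1=I_1-I_2$. The glass line lies at the maximum of $I_1$ over $\Delta$. Differentiating $\widehat\varphi I_1=1$ there, we obtain
\[
d\ln\rho+\frac{\partial\ln I_1}{\partial m}\,dX+\frac{\partial\ln I_1}{\partial\ln\beta}\,d\ln\beta=0 .
\]
Thus $1/\Gamma=\partial_m\ln I_1$, which is Eq.~(\ref{dinf}), and $\nu=\Gamma\,\partial\ln I_1/\partial\ln\beta$. For a bounded potential, $I_1\propto\beta^2$ as $\beta\to0$, so $\nu\to2$.

For hard spheres $\psi=\Phi(x)$, the standard normal distribution function, with $x=(y+\Delta/2)/a$ and $a=\sqrt\Delta$. At $m=1$,
\[
I_1=I_{\rm HS}(a)=\frac a2e^{-a^2/2}\!\int\!k(x)\,dx,\quad k=e^{ax}\frac{\Phi'^2}{\Phi}.
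\]
Averages below are weighted by $k$. The maximum satisfies $\langle x\rangle=a-1/a$, which gives $a=1.074$. The integrands are smooth and decay like Gaussians, so the trapezoidal rule with unit step can be applied by hand:
\begin{center}
\begin{tabular}{rrr|rrr}
$x$&$k$&$-\ln\Phi$&$x$&$k$&$-\ln\Phi$\\ \hline
$-4$&0.00001&10.360&0&0.31831&0.6931\\
$-3$&0.00058&6.6077&1&0.20370&0.1728\\
$-2$&0.01496&3.7832&2&0.02556&0.0230\\
$-1$&0.12608&1.8410&3&0.00049&0.0014
\end{tabular}
\end{center}
This gives $1/I_{\rm HS}=4.807$, matching the known transition density $4.8067$ \cite{Scalliet}. It also gives $\langle x\rangle=0.143$, ${\rm Var}\,x=0.707$, $\Cov(x,\ln\Phi)=0.579$, and $\langle\ln\Phi\rangle=-0.796$. Hence $1/\Gamma=0.204$.

The same rule applied to Eq.~(\ref{I12}) at $m=1/2$ gives $a=0.57$ and $\widehat\varphi=5.61$. At that density Eq.~(\ref{law}) predicts $X=0.47$. For hard spheres the first-order law is thus still within about 7\% at $X=1/2$.

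For the inverse power law, $\bar v=e^{-\gamma y}$. The Boltzmann factor is the distribution function of a Gumbel variable with mean $\mu=(\ln\beta+0.5772)/\gamma$ and variance $\tau=\pi^2/6\gamma^2$. Its higher cumulants are $O(\gamma^{-3})$. Up to that order, $\psi=\Phi(x)$ with $x=(y+\Delta/2-\mu)/a$ and $a^2=\Delta+\tau$. Therefore
\[
I_1=(1-\tau/a^2)\,e^{\mu+\tau/2}\,I_{\rm HS}(a).
\]
The maximum moves by
\[
\delta a=\frac{2\tau}{a^3(1+a^{-2}-{\rm Var}\,x)}=1.39\,\tau .
\]
This changes $1/\Gamma$ by $\Cov(x,\ln\Phi)\,\delta a=1.33/\gamma^2$, which gives Eq.~(\ref{ipl}). As a check, the same truncation puts the $\gamma=4$ transition at $\widehat\varphi\,T^{-1/4}=4.32$; the published value is $4.304$ \cite{Scalliet}.

\subsection{Steep Potentials in Three Dimensions}

We prove Eq.~(\ref{thm}). Put $n=3\gamma$ and use minimum-image distances. A move selects a particle at random and proposes a displacement uniform in a cube of side $\delta\le V^{1/3}$. It is accepted with probability $\min(1,e^{-z})$, where $z=\beta\Delta U$. Let $\mathbb E$ be the average over proposals, and define
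\[
\eta=\sup\,\mathbb E\big[ze^{-z}\mathbf 1_{z>0}\big],
\]
with the supremum taken over configurations of finite energy.

We first bound $\eta$. Positive $z$ outside $[1/n,n]$ contribute at most $1/n$. Inside this interval $ze^{-z}<1$, so it suffices to bound its probability. Let $u(\mathbf r)=\sum_{j\ne i}\epsilon_{ij}|\mathbf r-\mathbf r_j|^{-n}$ be the energy of the moved particle, and let $c\ge0$ be the value of $\beta u$ before the move. If $z\in[1/n,n]$, the largest term of $\beta u(\mathbf r)$ lies between $(c+1/n)/N$ and $c+n$. The ratio of these limits is at most $Nn^2$. So for some $j$, the point $\mathbf r$ lies in a fixed shell around $\mathbf r_j$ whose radii have ratio at most $\lambda=(Nn^2)^{1/n}$.

The minimum-image cell is star-shaped about $\mathbf r_j$. Such a shell therefore has volume at most $V(1-\lambda^{-3})\le3V\ln\lambda$. Summing over $j$ gives
\begin{equation}\label{eta}
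\eta\le\frac1n+\frac{NV}{\delta^3}\,\frac{\ln(Nn^2)}{\gamma}.
\end{equation}

Next let $P$ be the one-move transition operator, and let $\Delta g$ be the change of a bounded function $g$ in the proposed move. Ties $z=0$ have probability zero, because $u$ is piecewise analytic with positive Laplacian. For the perturbed energy $U-\varepsilon B$, the operator $R=T\partial_\varepsilon P$ at $\varepsilon=0$ is thus (compare Ref.~\onlinecite{Berthier})
\[
Rg=\mathbb E\big[\mathbf 1_{z>0}\,e^{-z}\,\Delta B\,\Delta g\big].
\]
A dot denotes $\partial/\partial\ln T$. It replaces $e^{-z}$ by $ze^{-z}$ and leaves the sign of $z$ unchanged. In the supremum norm,
\[
\|P\|=1,\quad\|R\|\le4,\quad\|\dot P\|\le2\eta,\quad\|\dot R\|\le4\eta .
\]
With $\langle\cdot\rangle_0$ the initial average,
\begin{align*}
C(t,t')&=\big\langle P^{t'}(B\,P^{t-t'}A)\big\rangle_0,\\
T\Delta\chi&=\sum_{s=t'}^{t''-1}\big\langle P^sRP^{t-s-1}A\big\rangle_0 .
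\end{align*}
The product rule gives $|\dot C|\le2t\eta$. Each term of the sum has derivative at most $8t\eta$ in absolute value, so $T\Delta\chi$ has derivative at most $8t^2\eta$.

Finally, differentiate $T\Delta\chi=X[C(t,t'')-C(t,t')]$ and use $\dot X=\nu X$. For $0<X\le1$ this gives
\[
|\nu\,T\Delta\chi|\le8t^2\eta+4t\eta\le12t^2\eta .
\]
Together with Eq.~(\ref{eta}), this proves Eq.~(\ref{thm}).

\end{document}
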